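\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bv}{{\boldsymbol{v}}}
\newcommand{\qP}{q\text{-}\mathrm{P_{VI}}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\diag}{diag}
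\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Algebraic solutions of $q$-Painlev\'e VI systems]{Complete classification of algebraic solutions of $q$-Painlev\'e VI and its higher order analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the algebraic solutions of the $q$-difference sixth Painlev\'e equation and of its analogues of order $2n-2$, for every $n$, all values of the parameters and $0<|q|<1$. These systems are realized as cyclic dressing chains. For an algebraic solution, the Birkhoff connection matrix satisfies a functional equation in elliptic functions, which we solve completely. It follows that every irreducible algebraic solution is a Darboux transform of one of two explicit seeds. The transforms are indexed by two or by four Maya diagrams, with additional choices in two resonant cases that we determine. The first family is given by Casoratians of little $q$-Jacobi polynomials. The reducible solutions are Toeplitz determinants built on an explicit list of functions.

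\bigskip
\noindent\textbf{Keywords.} Discrete Painlev\'e equations, algebraic solutions, Darboux dressing chains, connection matrices, Maya diagrams, $q$-Jacobi polynomials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Painlev\'e equations, differential or discrete, have rational and algebraic solutions for special values of their parameters. Constructing such solutions is usually much easier than proving that a list of them is complete. In this paper we settle the question of completeness for the $q$-Painlev\'e VI equation of Jimbo and Sakai \cite{JS},
\begin{equation}\label{eq:qP6}
\qP:\qquad
f\bar f=a_3a_4\frac{(\bar g-tb_1)(\bar g-tb_2)}{(\bar g-b_3)(\bar g-b_4)},\qquad
g\bar g=b_3b_4\frac{(f-ta_1)(f-ta_2)}{(f-a_3)(f-a_4)},
\end{equation}
where $\bar f(t)=f(qt)$ and $a_3a_4b_1b_2=qa_1a_2b_3b_4\neq0$, and for its higher order analogues.

For the differential equation $\mathrm{P_{VI}}$, the rational solutions were classified by Mazzocco \cite{Maz} and the algebraic ones by Lisovyy and Tykhyy \cite{LT}. The latter work, and its extensions to Garnier systems \cite{LLL,BM}, rest on the action of a braid group on monodromy data. The difference equation \eqref{eq:qP6} comes with no such action.

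A different method works for the higher order analogues of $\mathrm{P_{IV}}$, which are the odd cyclic dressing chains of \cite{VS,Ad}. Building on results of Veselov \cite{Ve} and Oblomkov \cite{Ob}, G\'omez-Ullate, Grandati and Milson \cite{GGM} proved that all rational solutions of these systems are given by Wronskians of Hermite polynomials, indexed by cycles of Maya diagrams. They suggested that Jacobi polynomials should play the same part for $\mathrm{P_{VI}}$, and they named the lack of a theory of dressing chains as the obstacle. We carry out this programme for the $q$-difference equation, where it reaches all algebraic solutions.

Higher order analogues of $\qP$ have been studied in several forms \cite{KNY,Sa05,Ts,Su,NY}. The one considered here deforms a $2\times2$ linear $q$-difference system of degree $n$ by shifting one exponent at $0$ and one at $\infty$. Many special solutions are known. Sakai \cite{Sa98} constructed hypergeometric Casoratian solutions of \eqref{eq:qP6}, and Tsuda and Masuda \cite{TM,Ts} obtained algebraic solutions from universal characters. Completeness has been proved for some degenerate $q$-Painlev\'e equations, see \cite{NN}. To our knowledge it was not known for \eqref{eq:qP6}, or for any of its higher order analogues.

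Our main result is Theorem~\ref{thm:main}. It states that the algebraic solutions form three classes:
\begin{enumerate}[(1)]
\item Toeplitz determinants built on the functions \eqref{eq:omega1} and \eqref{eq:omega2};
\item Darboux transforms of the seed \eqref{eq:seedI}, indexed by two Maya diagrams, with further choices in two resonant cases;
\item Darboux transforms of the seed \eqref{eq:seedII}, indexed by four Maya diagrams.
\end{enumerate}
No genericity assumption is made on the parameters. In place of trivial monodromy we use Birkhoff's connection matrix \cite{Bi}, which has been studied for $\qP$ in \cite{Ma,ORS,JR}. In particular, the idea of reading it off from the limit $t\to0$ goes back to Mano \cite{Ma}. The new observation is that, for an algebraic solution, its diagonal entries are products of a function of time and a function of the spectral variable. This leads to the functional equation \eqref{eq:FE}, which has very few solutions.

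The paper is organized as follows. Section~\ref{sec:chains} introduces the dressing chains and their Darboux transformations. Section~\ref{sec:seeds} describes the seeds and the associated Maya diagrams. In Section~\ref{sec:char} we prove that every irreducible algebraic solution comes from a seed, and we treat the reducible case. Section~\ref{sec:trees} determines all Darboux transforms of the seeds. The classification is stated in Section~\ref{sec:class}, and Section~\ref{sec:outlook} lists some open problems.

\section{Higher order $q$-Painlev\'e equations and dressing chains}\label{sec:chains}

Throughout, $0<|q|<1$. We write $(z;p)_\infty=\prod_{j\ge0}(1-p^jz)$ and $\vartheta(z;p)=(z;p)_\infty(p/z;p)_\infty$. A set $ap^\Z$ is called a \emph{spiral}.

A solution is \emph{algebraic} if it lies in a finite extension $F$ of $\C(t)$ equipped with an automorphism $T\colon f\mapsto\bar f$ that extends $t\mapsto qt$. The branch points of $F$ in $\C^*$ form a finite set invariant under multiplication by $q$, so there are none. Hence
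\[ F=\C(\tau),\qquad \tau^K=t,\qquad \bar\tau=p\tau,\qquad p^K=q . \]
We fix such a field, and we write $\underline f=T^{-1}f$. The shift $T$ does not act on the spectral variable $s$. A function $\varphi$ is \emph{quasi-rational} if $\bar\varphi/\varphi\in F$.

\begin{definition}
Let $\lambda_1,\dots,\lambda_{2n},C,C'\in\C^*$. Put $\pi_i=\lambda_{2i-1}\lambda_{2i}$ and $E_i(y)=(y-\lambda_{2i-1})(y-\lambda_{2i})/y$. An \emph{$n$-cyclic $q$-dressing chain} consists of $y_1,\dots,y_n,w_1,\dots,w_n\in F^*$, with $w_i\ne1$ and $E_i(y_i)\neq0$, such that for $1\le i<n$
\begin{equation}\label{eq:chain}
\begin{aligned}
\frac{\bar w_iy_i-\pi_i/\bar y_i}{1-\bar w_i}&=\frac{\bar w_{i+1}\bar y_{i+1}-\pi_{i+1}/y_{i+1}}{1-\bar w_{i+1}},\\
\frac{\bar w_iE_i(y_i)}{(1-w_i)(1-\bar w_i)}&=\frac{w_{i+1}E_{i+1}(y_{i+1})}{(1-w_{i+1})(1-\bar w_{i+1})},
\end{aligned}
\end{equation}
subject to the closure conditions
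\begin{equation}\label{eq:closure}
y_1\cdots y_n=Ct,\qquad w_1\cdots w_n=C'/t .
\end{equation}
\end{definition}

This is a system of order $2n-2$.

\begin{prop}\label{prop:JS}
For $n=2$ the chain is equivalent to \eqref{eq:qP6}, with $f,g\in F^*$, by
\[ y_1=f,\quad w_1=\frac{g-b_3}{g-tb_1/q},\quad
(\lambda_i)=\Big(a_3,a_4,\frac{a_2b_4}{b_1},\frac{a_1b_4}{b_1}\Big),\quad
C=\frac{a_1a_2b_4}{b_1},\quad C'=\frac{qb_3}{b_1}. \]
\end{prop}
\begin{proof}
Put $x=-qg/(b_1t)$ and $\kappa=C'/t$, so that $w_1=(x+\kappa)/(x+1)$ and $w_2=\kappa/w_1$. The equations \eqref{eq:chain} become
\[ y_1\bar y_1(\bar x+\bar\kappa)\Big(\bar x+\frac{\pi_2}{Ct}\Big)=(\bar x+1)(\pi_1\bar x+CC'),\qquad
x\bar x=\kappa\,\frac{E_2(Ct/y_1)}{E_1(y_1)}, \]
and these are \eqref{eq:qP6}.
\end{proof}

\subsection{Operators and ladders}
Let $S=\diag(s,1)$.

\begin{definition}
An \emph{operator} is a matrix $B(s)=(b_{ij})S$, with $(b_{ij})\in\GL_2(F)$ and $b_{11}b_{22}\neq0$. It stands for the linear problem $\bar\psi=B\psi$.
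\begin{enumerate}[i)]
\item A \emph{Darboux transformation} from $B$ to an operator $B'$ is a matrix $G\in\GL_2(F(s))$ with $\bar GB=B'G$. Two operators are \emph{equivalent} if they are related by a diagonal $G\in\GL_2(F)$ and a scalar factor in $F^*$.
\item A \emph{ladder of degree $n$} for $B$ is a matrix polynomial $A(s)$ over $F$ of degree $n$, with invertible constant and leading coefficients, such that
\begin{equation}\label{eq:lax}
\bar A(s)B(s)=B(qs)A(s).
\end{equation}
\item A line $\ell$ is \emph{invariant} if $B\ell=\bar\ell$. The operator is \emph{reducible} if $F(s)^2$ contains an invariant line.
\end{enumerate}
\end{definition}

Equation \eqref{eq:lax} is the Lax form of the higher order $\qP$ system. Its extreme coefficients show that $A(0)$ is upper triangular and that the leading coefficient of $A$ is lower triangular. They also show that the respective diagonal parts $\Theta=\diag(\theta_1,\theta_2)$ and $\cK=\diag(\kappa_1,\kappa_2)$ satisfy
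\begin{equation}\label{eq:exponents}
\theta_2,\kappa_2\in\C^*,\qquad \theta_1/\theta_2=c_0t,\qquad \kappa_1/\kappa_2=c_\infty t,\qquad c_0,c_\infty\in\C^* .
\end{equation}
Since $\det\bar A=q\det A$, the zeros $\lambda_1,\dots,\lambda_{2n}$ of $\det A$ are constants.

\begin{prop}\label{prop:chainlax}
An $n$-cyclic chain determines operators $B_0,\dots,B_n$ with $b_{21}\ne0$, such that $B_n(s)$ is equivalent to $B_0(qs)$. Consecutive operators are related by non-scalar Darboux transformations, linear in $s$, with invertible coefficients, and their product gives a ladder of degree $n$ for $B_0$. Conversely, every such sequence of operators comes from a chain, up to equivalence.
\end{prop}
\begin{proof}
Put
\[ U_{i-1}=\frac{\bar w_i\bar y_i-\pi_i/y_i}{1-\bar w_i},\quad V_{i-1}=\frac{w_iE_i(y_i)}{(1-w_i)(1-\bar w_i)},\quad U_i=\frac{y_i}{\bar y_i}U_{i-1},\quad V_i=\frac{\bar w_i}{w_i}V_{i-1}. \]
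These definitions agree by \eqref{eq:chain}. A direct computation gives $\bar G_iL_{i-1}=L_iG_i$, where
\[ L_i=\mat01{-V_is}{s+U_i},\qquad G_i=\mat{w_i(s-y_i)}{1-w_i}{-\frac{w_iE_i(y_i)}{1-w_i}s}{s-\pi_i/y_i}. \]
By \eqref{eq:closure} we have $U_n=U_0/q$ and $V_n=V_0/q$, so $t\diag(1,q)$ transforms $L_n(s)$ into $L_0(qs)$. If the $U_i$ vanished, then $\prod_i\bar w_i\bar y_iy_i$ would be constant, contrary to \eqref{eq:closure}. In the basis $(1,0)^{\mathsf T},(1,V_i)^{\mathsf T}$, the matrix $L_i$ becomes a scalar multiple of the operator $B_i=\smat1{\bar V_i-U_i}{-1}{U_i}S$.

Conversely, every operator with $b_{21}\neq0$ is equivalent to one of this form. Let $G$ be linear in $s$ with invertible coefficients, and let $\bar GL_{i-1}=L_iG$. Comparing coefficients shows that $G$ is a constant multiple of a matrix $\smat{w(s-y)}{1-w}{xs}{s-y'}$. If $w=1$, then $x=0$ and $G$ is scalar. Otherwise $x$ and $y'$ are determined by the zeros of $\det G$, and $G$ has the form $G_i$.
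\end{proof}

It therefore suffices to classify the operators that admit a ladder, together with the Darboux transformations between them. Both notions are preserved by the rescalings $s\mapsto hs$, $h\in\C^*$.

\subsection{Darboux transformations}
Let $\cR=F[s,s^{-1}]$. Operators are invertible over $\cR$. Hence the entries of a Darboux transformation generate a $T$-invariant fractional ideal of $\cR$, and such an ideal has a generator in $\C(s)$. The same holds for the determinant.

Solving $B\ell=\bar\ell$ order by order gives invariant lines over $F((s))$ and over $F((s^{-1}))$, spanned by vectors
\[ \ell^0_1=(1,O(s)),\quad \ell^0_2=(O(1),1),\qquad \ell^\infty_1=(1,O(1)),\quad \ell^\infty_2=(O(s^{-1}),1). \]
The multiplier of $B$ is of exact order $s$ on $\ell_1^0$ and $\ell_1^\infty$, and of exact order $1$ on $\ell^0_2$ and $\ell_2^\infty$. As these orders differ, there are no other formal invariant lines. A Darboux transformation $G$ therefore sends each of the four vectors to a multiple of the corresponding vector for $B'$. If the four factors have orders $s^{i_1},s^{i_2},s^{j_1},s^{j_2}$, we say that $G$ has \emph{type} $(i_1,i_2;j_1,j_2)$.

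\begin{lem}\label{lem:transfer}
If $A$ is a ladder for $B$, then $\phi(s)G(qs)A(s)G(s)^{-1}$ is a ladder for $B'$ for some $\phi\in\C(s)$. If $G\in\GL_2(\cR)$, one can take $\phi=1$, and the degree is unchanged.
\end{lem}
\begin{proof}
The matrix $G(qs)AG^{-1}$ satisfies \eqref{eq:lax} for $B'$ and has type $(0,0;n,n)$. Divide it by a generator of the ideal of its entries, chosen in $\C(s)$ with no zero or pole at $s=0$.
\end{proof}

A diagonal gauge transformation with quasi-rational entries brings an operator to the Ablowitz--Ladik \emph{normal form} \cite{AL}
\[ B=\mat s\alpha{\beta s}1,\qquad \alpha\beta\in F,\quad \alpha\beta\ne1 . \]
Here $\alpha,\beta$ are quasi-rational or zero. They are determined up to $(\alpha,\beta)\mapsto(\epsilon\alpha,\beta/\epsilon)$ with $\bar\epsilon=\epsilon$. An irreducible operator has $\alpha\beta\neq0$. We shall use four transformations, all verified by matrix multiplication (compare \cite{Zh}).

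\begin{enumerate}[i)]
\item The \emph{shift} $T\colon B\mapsto\bar B$ is given by $G=B$, of type $(1,0;1,0)$.

\item The \emph{Schlesinger transformation} $\cS$ is defined for $\alpha\neq0$ by
\begin{equation}\label{eq:S}
\beta'=-\frac1\alpha,\qquad 1-\alpha'\beta'=(1-\alpha\beta)\frac{\bar\alpha\,\underline\alpha}{\alpha^2},\qquad
G=\mat{s-\alpha/\underline\alpha}\alpha{-s/\underline\alpha}0 .
\end{equation}
It has type $(0,1;1,0)$, and $\cS^{-1}$ is defined whenever $\beta\ne0$.

\item Let $(\varphi,\varphi')^{\mathsf T}$, with $\varphi\ne0$, be a solution at $s=a\in\C^*$ that spans a line defined over $F$ in the original gauge. The \emph{elementary transformation} is
\[ G=\mat{s-\bar\varphi/\varphi}\alpha{-s\varphi'/(a\varphi)}1 . \]
It applies $T-\bar\varphi/\varphi$ both to $\underline\alpha$ and to the first component of every solution. Iterating it at distinct points $a$ gives the Crum formulas
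\begin{equation}\label{eq:Crum}
T^{-1}\alpha'=\frac{\Cas[\varphi_1,\dots,\varphi_m,\underline\alpha]}{\cC},\qquad
1-\alpha'\beta'=(1-\alpha\beta)\frac{\cC\;T^2\cC}{(T\cC)^2},
\end{equation}
where $\cC=\Cas[\varphi_1,\dots,\varphi_m]=\det(T^{i-1}\varphi_j)$.

\item The \emph{mirror symmetry} is $B(s)\mapsto sJB(1/s)J$, with $J=\smat0110$. It exchanges $\alpha$ with $\beta$, and $\ell_1^0,\ell_1^\infty$ with $\ell_2^\infty,\ell_2^0$. It is not a Darboux transformation, but it takes a ladder $A$ to a ladder proportional to $JA(1/qs)^{-1}J$.
\end{enumerate}

For $a\in\C^*$, the homothety classes of $F[[s-a]]$-lattices in $F((s-a))^2$ are the vertices of a tree \cite{Se}. The neighbours of a vertex correspond to the lines in its fibre at $s=a$. The lattices $\Lambda$ with $B\Lambda=\bar\Lambda$ form a subtree $\cT_a$. It contains the \emph{base vertex} $F[[s-a]]^2$. A \emph{configuration} is a family $\bv=(v_a)$ of vertices $v_a\in\cT_a$, all but finitely many of which are base vertices. A Darboux transformation $G$ defines the configuration $v_a=G^{-1}F[[s-a]]^2$.

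\begin{prop}\label{prop:config}
Let $B$ be irreducible. Every configuration $\bv$ is realized by a sequence of elementary transformations, leading to an operator $B_\bv$. Up to equivalence, the Darboux transforms of $B$ are the operators $T^j\cS^lB_\bv$ with $j,l\in\Z$.
\end{prop}
\begin{proof}
An edge of $\cT_a$ at the base vertex is an invariant line of $B(a)$. A solution spanning it has $\varphi\neq0$, because $\alpha\neq0$. The elementary transformation moves along this edge and preserves irreducibility. This proves the first claim.

Two transformations with the same configuration differ, up to a scalar, by some $G\in\GL_2(\cR)$. Its determinant is a monomial, so $i_1+i_2=j_1+j_2$. The types of $T$, $\cS$ and the scalar $s$ generate all such quadruples. Finally, an element of $\GL_2(\cR)$ of type zero is independent of $s$ and diagonal.
\end{proof}

\section{Seed operators and Maya diagrams}\label{sec:seeds}

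Let $z$ be a nonzero constant multiple of $\tau^N$, where $N\geq1$, and let $r=p^N$. Thus $\bar z=rz$.

\begin{definition}\label{def:seeds}
A \emph{seed of type} I is an operator
\begin{equation}\label{eq:seedI}
B=\mat{(1-cz)s}{1}{\eta zs}{1-dz},\qquad \eta=\gamma_1+\gamma_2-c-d,\qquad \gamma_1\gamma_2=cd\neq0,
\end{equation}
where $\gamma_1,\gamma_2\notin cr^\Z$, and either $d=c$ or $d\notin cr^\Z$. Its \emph{step} is $\varrho=r$.

A \emph{seed of type} II is an operator
\begin{equation}\label{eq:seedII}
B=\mat{(1-z^2)s}{u_2+u_1z}{z(u_1+u_2z)s}{1-z^2},\qquad u_i^2=\frac{(1-\gamma_i)^2}{\gamma_i},
\end{equation}
where $\gamma_1,\gamma_2\notin r^\Z$ and $\gamma_1\gamma_2^{\pm1}\notin r^{2\Z}$. Its step is $\varrho=r^2$.

In both cases we require that $q=\varrho^k$ for an integer $k\ge1$, called the \emph{shift}.
\end{definition}

Direct multiplication shows that $\bar A_*(s)B(s)=B(\varrho s)A_*(s)$ for the following matrices $A_*$. For type I,
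\[ A_*=\mat{z(d/r-cs)}1{\eta zs}{1-rs}. \]
For type II, with $h_1=1-rs$ and $h_2=1-r^2s$,
\[ A_*=\mat{z^2h_1h_2/r^2+u_1u_2zs}{u_2h_1+u_1zh_2/r}{zs(u_1h_2+u_2zh_1)}{h_1h_2+ru_1u_2zs}, \]
and here $\det A_*=z^2r^{-2}(h_1^2-ru_1^2s)(h_2^2-r^2u_2^2s)$. The zeros $\sigma_i$ of $\det A_*$ are
\begin{equation}\label{eq:sigma}
\text{I:}\quad \frac{\gamma_1}{cr},\ \frac{\gamma_2}{cr};\qquad\qquad
\text{II:}\quad \frac{\gamma_1}{r},\ \frac1{\gamma_1r},\ \frac{\gamma_2}{r^2},\ \frac1{\gamma_2r^2}.
\end{equation}
Every seed therefore has the ladder $A_*(\varrho^{k-1}s)\cdots A_*(\varrho s)A_*(s)$. We put
\[ s_{i,m}=\sigma_i\varrho^{m+1},\qquad m\in\Z . \]

Suppose for the moment that the spirals $\sigma_i\varrho^\Z$ are distinct. Then $B(s_{i,m})$ has an explicit invariant line. It is the image of $A_*(s_{i,m-1})\cdots A_*(\sigma_i)$ if $m\ge0$, and the kernel of $A_*(\sigma_i)\cdots A_*(s_{i,m})$ if $m<0$.

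For type I these lines are given by little $q$-Jacobi polynomials. The first component of a solution of \eqref{eq:seedI} satisfies Heine's equation
\[ T^2\psi_1-\big((1-crz)s+1-dz\big)T\psi_1+s(1-\gamma_1z)(1-\gamma_2z)\psi_1=0 . \]
The normal form has $\alpha=(crz;r)_\infty/(dz;r)_\infty$, and its first component is $\varphi=(cz;r)_\infty\psi_1$. Let $\{i,j\}=\{1,2\}$, and let $z^\mu$ denote a function with multiplier $s_{i,m}$ under $T$. The quasi-rational solutions at $s=s_{i,m}$ are
\begin{equation}\label{eq:jacobi}
\varphi_{i,m}=
\begin{dcases}
\frac{(cz;r)_\infty}{(\gamma_iz;r)_\infty}\;{}_2\phi_1\big(r^{-m},r\gamma_i/d;\,r^{1-m}c/\gamma_i;\,r,\gamma_jz\big),&m\ge0,\\
z^{\mu}\frac{(cz;r)_\infty}{(\gamma_jz;r)_\infty}\;{}_2\phi_1\big(r^{m+1},\gamma_j/c;\,r^{m+1}\gamma_i/c;\,r,\gamma_iz\big),&m<0 .
\end{dcases}
\end{equation}

A \emph{Maya diagram} is a set $M\subset\Z$ whose symmetric difference $M\ominus\Z_{<0}$ is finite. The number $|M\ominus(M-k)|$ is at least $k$ and has the parity of $k$. The diagrams for which it takes a given value are the interlacings of $k$ diagrams of suitable genera, and they are enumerated in \cite{CGGM,GGM}.

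\section{Characterization of algebraic solutions}\label{sec:char}

In this section $B$ is an operator with a ladder $A=(A_{ij})$ of degree $n\geq1$.

\subsection{Behaviour at $t=0$ and $t=\infty$}

\begin{prop}\label{prop:growth}
As $\tau\to0$, both $A_{11}$ and $A_{12}A_{21}$ tend to zero, and $A_{22}$ has a finite limit. As $\tau\to\infty$, both $A_{22}/t$ and $A_{12}A_{21}/t^2$ tend to zero, and $A_{11}/t$ has a finite limit.
\end{prop}
\begin{proof}
By \eqref{eq:lax}, $\bar A$ is conjugate, through a matrix independent of $s$, to
\[ \hat A=\mat{qA_{11}}{qsA_{12}}{A_{21}/s}{A_{22}}. \]
Taking traces gives
\begin{equation}\label{eq:trace}
(q-1)A_{11}=\tr\bar A-\tr A,\qquad (q-1)A_{22}=q\tr A-\tr\bar A .
\end{equation}
Since $\det A$ is proportional to $t$, all the claims follow once we know that $\tr A$ is $O(1)$ at $\tau=0$ and $O(t)$ at $\tau=\infty$.

Suppose instead that $\tr A$ has leading term $\tau^jh(s)$, with $j<0$ at $0$ or $j>K$ at $\infty$. By \eqref{eq:trace}, the leading terms of $A_{11}$ and $A_{22}$ are nonzero constant multiples of $\tau^jh$. The determinant is negligible compared with $\tau^{2j}$. Hence the leading coefficients of $A_{12}$ and $A_{21}$ are nonzero multiples of $h\phi$ and $h/\phi$, for some $\phi\in\C(s)^*$. The leading terms of $\tr\bar A(s)\bar A(s')=\tr\hat A(s)\hat A(s')$ now show that
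\[ \Big(p^{2j}-q\frac s{s'}\Big)\frac{\phi(s)}{\phi(s')}+\Big(p^{2j}-q\frac{s'}s\Big)\frac{\phi(s')}{\phi(s)} \]
is constant. So $\phi$ has no zeros or poles in $\C^*$, and it is a multiple of some $s^e$. But $p^{2j}(x^e+x^{-e})-q(x^{e+1}+x^{-e-1})$ is not constant for any integer $e$.
\end{proof}

\subsection{The connection matrix}
The canonical solutions $Z_0$ and $Z_\infty$ are defined by
\begin{equation}\label{eq:Z}
Z_0(qs)A(s)=\Theta Z_0(s),\qquad A(s)Z_\infty(s)=s^nZ_\infty(qs)\cK .
\end{equation}
Here $Z_0$ is a power series in $s$ with upper unitriangular constant term, and $Z_\infty$ is a power series in $1/s$ with lower unitriangular constant term. Their coefficients are determined recursively and lie in $F$. The series converge and define entire functions of $s$ and of $1/s$ respectively \cite{Bi}, meromorphic in $\tau\in\C^*$.

By \eqref{eq:lax} and \eqref{eq:exponents}, there are diagonal matrices $\mu=\diag(\mu_1,\mu_2)$ and $\nu=\diag(\nu_1,\nu_2)$ over $F$ with
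\[ \bar Z_0B=\mu SZ_0,\qquad BZ_\infty=\bar Z_\infty\nu S,\qquad \mu_1\mu_2=\nu_1\nu_2 . \]
The \emph{connection matrix} $Q=Z_0Z_\infty$ therefore satisfies
\begin{equation}\label{eq:Q}
Q(qs)=s^{-n}\Theta Q(s)\cK^{-1},\qquad \bar Q=\mu SQ(\nu S)^{-1},\qquad \det Q=D(s):=\prod_{i}\vartheta(s/\lambda_i;q).
\end{equation}

\begin{lem}\label{lem:diag}
The second row of $Z_0$ and the second column of $Z_\infty$ are meromorphic at $\tau=0$. The first row and the first column are meromorphic at $\tau=\infty$. Moreover
\[ Q_{11}=\chi_1(\tau)\Pi_1(s),\qquad Q_{22}=\chi_2(\tau)\Pi_2(s),\qquad \chi_1(\infty)=\chi_2(0)=1. \]
Here $\Pi_1$ and $\Pi_2$ are the products of $\vartheta(s/h;q)$ over the zeros $h$ of $\lim_{\tau\to\infty}A_{11}/t$ and of $\lim_{\tau\to0}A_{22}$ respectively.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:growth}, conjugation by some $\diag(\tau^j,1)$ makes $A$ holomorphic at $\tau=0$, with vanishing first row there. This does not change $Q_{22}$. The recursions for the second row of $Z_0$ and the second column of $Z_\infty$ involve inverting matrices with eigenvalues $q^m\theta_i-\theta_2$ and $\kappa_i-q^{-m}\kappa_2$, where $m\ge1$. These do not vanish for small $\tau$. So this row and this column are holomorphic at $\tau=0$. Solving \eqref{eq:Z} at $\tau=0$ gives $Q_{22}(s,0)=\Pi_2(s)$.

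By \eqref{eq:Q}, the ratio $Q_{22}(s,\tau)/Q_{22}(s',\tau)$ is $T$-invariant. It is meromorphic at $\tau=0$, so it does not depend on $\tau$. The argument for $Q_{11}$ is the same, applied to $A/t$ at $\tau=\infty$.
\end{proof}

\begin{lem}\label{lem:red}
The operator $B$ is irreducible if and only if $Q_{12}Q_{21}\neq0$. In this case, every Darboux transformation from $B$ to itself is scalar, and so is every $E\in\GL_2(F(s))$ with $AE=E(qs)A$. If $B$ is reducible, each of its invariant lines equals both $\ell^0_i$ and $\ell_i^\infty$, for the same index $i$.
\end{lem}
\begin{proof}
The columns of $Z_\infty$ span $\ell_1^\infty$ and $\ell^\infty_2$. The rows of $Z_0$ annihilate $\ell_2^0$ and $\ell^0_1$. Thus $Q_{ij}=0$ exactly when $\ell^0_{3-i}=\ell_j^\infty$. Such a common line is meromorphic on the whole $s$-sphere and has Taylor coefficients in $F$, so it is defined over $F(s)$. Conversely, an invariant line over $F(s)$ is a formal invariant line at both ends. Since $Q_{11}Q_{22}\ne0$, this proves the first and the last claims. In the irreducible case, the matrices in question preserve four distinct lines, so they are scalar.
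\end{proof}

We now use the Kronecker function
\[ \Phi_p(s,x)=\frac{(p;p)_\infty^2\,\vartheta(sx;p)}{\vartheta(s;p)\vartheta(x;p)}=\frac1{1-x}+O(1)\qquad(x\to1). \]
It is symmetric in $s$ and $x$. It satisfies $\Phi_p(ps,x)=\Phi_p(s,x)/x$ and $\Phi_p(1/s,1/x)=-\Phi_p(s,x)$. The functions $\Phi_p(\cdot,x)$ for distinct $x\notin p^\Z$, together with the constant $1$, are linearly independent, because they have distinct multipliers. By the \emph{residue} of a function of $s$ at a simple pole $h$ we mean the coefficient of $(1-s/h)^{-1}$.

\begin{lem}\label{lem:kron}
Let $B$ be irreducible. After a rescaling of $s$,
\[ Q=Q_{22}\diag(g_1,1)\,\cQ\,\diag(g_2,1),\qquad \cQ=\mat{\chi(\tau)R(s)}{X(s,\tau)}{Y(s,\tau)}1, \]
where $g_1(\tau),g_2(\tau)$ are meromorphic at $0$, $\chi=\chi_1\chi_2$, $R=\Pi_1/\Pi_2$, and
\begin{equation}\label{eq:XY}
X=\sum_{u^K=1/c_0}\xi_u\Phi_p(s,u/\tau),\qquad Y=\sum_{v^K=1/c_\infty}\eta_v\Phi_p(s,\tau/v),\qquad \xi_u,\eta_v\in\C .
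\end{equation}
With $W=D/\Pi_2^2$, these functions satisfy
\begin{equation}\label{eq:FE}
X(s,\tau)Y(s,\tau)=\chi(\tau)R(s)-W(s).
\end{equation}
\end{lem}
\begin{proof}
We work on a small punctured disc around $\tau=0$. Put $x=Q_{12}/Q_{22}$ and $y=Q_{21}/Q_{22}$. By \eqref{eq:Q},
\[ x(qs)=c_0t\,x(s),\quad y(qs)=\frac{y(s)}{c_\infty t},\qquad \bar x=s\,m_1x,\quad \bar y=\frac{m_2}{s}\,y, \]
where $m_1=\mu_1/\mu_2$ and $m_2=\nu_2/\nu_1$. Moreover $m_1m_2=(\chi_2/\bar\chi_2)^2$ tends to $1$ as $\tau\to0$. A holomorphic function on $\C^*$ whose multiplier lies outside $q^\Z$ vanishes. So $x$ and $y$ both have poles in $s$, and these lie at zeros of $\Pi_2$.

On the punctured disc, the first row of $Z_0$ is singular only where $\theta_1=q^m\theta_2$. The recursion shows that it has at most a simple pole there. The residue solves the same equation as the row and starts at order $s^m$, so it is a constant multiple of $s^m$ times the second row. The residue of $x$ at such a value of $\tau$ is thus a multiple of $s^m$, which has no pole in $\C^*$. It follows that the principal parts of $x$ with respect to $s$ are holomorphic on the whole punctured disc. The same holds for $y$.

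Let $\phi\ne0$ be holomorphic on the punctured disc, with $\bar\phi=m\phi$ and $m\in F$. By the argument principle, the number of zeros of $\phi$ in a small fundamental annulus is $-\operatorname{ord}_0m$. We apply this to the leading coefficients of the principal parts of $x$ and $y$. Since $\operatorname{ord}_0m_1+\operatorname{ord}_0m_2=0$, both orders vanish, and these coefficients have no zeros. Dividing such a coefficient by a convergent infinite product makes its multiplier constant, and the Laurent series then reduces to one term. So the leading coefficients are meromorphic at $\tau=0$. Furthermore $hm_1(0)\in p^\Z$ for each pole $h$ of $x$, and $m_2(0)/h\in p^\Z$ for each pole $h$ of $y$. All the poles therefore lie on one spiral, which we rescale to $p^\Z$.

The poles are simple. Otherwise the ratio $\phi$ of the first two coefficients of a principal part would be holomorphic on the punctured disc, with $\bar\phi-\phi$ a nonzero constant. This is impossible, since $\bar\phi-\phi$ has no constant Laurent term.

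Consequently the residues of $x$ and $y$ at $s=p^m$ are $e_m\tau^mg_1$ and $e_m'\tau^{-m}g_2$. Here $\bar g_i=m_ig_i$, and the constants satisfy $e_{m+K}=c_0e_m$ and $e'_{m+K}=e_m'/c_\infty$. We can write
\begin{equation}\label{eq:res}
e_m=\sum_u\xi_uu^{-m},\qquad e'_m=\sum_v\eta_vv^m .
\end{equation}
Then $x-g_1X$ and $y-g_2Y$ have no poles in $s$, so they vanish. The product $g_1g_2\chi_2^2$ is $T$-invariant and hence constant, and we normalize it to $1$. Taking the determinant gives \eqref{eq:FE}.
\end{proof}

The same argument at the other end shows that the residues in $s$ of $Q_{12}/Q_{11}$ are meromorphic at $\tau=\infty$.

\subsection{Solution of the functional equation}

\begin{prop}\label{prop:FE}
After rescaling $s$, conjugating $\cQ$ by some $\diag(\tau^j,1)$, and multiplying its first column by a power of $s$, one of the following holds. Here $z$ and $r$ are as in Section~\ref{sec:seeds}, and $\propto$ denotes equality up to a nonzero constant.
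\begin{enumerate}[\rm(I)]
\item $q\in r^\Z$, $X\propto\Phi_r(s,u/z)$ and $Y\propto\Phi_r(s,z/v)$, where $u=v$ or $u\notin vr^\Z$.
\item $q\in r^{2\Z}$, $R$ is constant, and
\[ X\propto\xi\Phi_r(s,1/z)+\xi'\Phi_r(s,-1/z),\qquad Y\propto\xi\Phi_r(s,z)+\xi'\Phi_r(s,-z), \]
where $\xi\xi'(\xi^2-\xi'^2)\neq0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\mathcal U$ and $\mathcal V$ be the supports of $\xi$ and $\eta$. Let $\Gamma$ be the group of $K$-th roots of unity. We compare the polar parts in $\tau$ of the two sides of \eqref{eq:FE}.

\emph{Case 1: no ratio $u/v$ of indices in \eqref{eq:XY} lies in $p^\Z$.} The poles at $\tau=u\in\mathcal U$ and at $\tau=v\in\mathcal V$ give
\[ \sum_v\eta_v\Phi_p(s,u/v)\propto R(s),\qquad \sum_u\xi_u\Phi_p(s,u/v)\propto R(s). \]
Write $R=\sum_xR_x\Phi_p(s,x)$. By linear independence, $(\eta_v)_v\propto(R_{u/v})_v$ for each $u\in\mathcal U$, and $(\xi_u)_u\propto(R_{u/v})_u$ for each $v\in\mathcal V$.

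Let $H$ be the group of all $\zeta\in\Gamma$ with $(R_{\zeta x})_x\propto(R_x)_x$, and let $N$ be its order. The ratio of any two elements of $\mathcal U$ lies in $H$, and $\mathcal U$ is stable under $H$. So $\mathcal U$ is a coset of $H$, and likewise $\mathcal V$. For some $j$ we have $\xi_{\zeta u}=\zeta^j\xi_u$ and $\eta_{\zeta v}=\zeta^{-j}\eta_v$ for all $\zeta\in H$. The residues \eqref{eq:res} then vanish unless $m\equiv j\bmod N$. Comparing residues, we find
\[ X(p^js,\tau)\propto\tau^j\Phi_r\big(s,(u/\tau)^N\big),\qquad Y(p^js,\tau)\propto\tau^{-j}\Phi_r\big(s,(\tau/v)^N\big). \]
This is (I). In this case $R$ is not constant.

\emph{Case 2: some ratio $u/v$ lies in $p^\Z$.} After multiplying $Y,R,W$ by a power of $s$, we may assume that $u$ and $v$ run over the same set. The polar part of $XY$ at $\tau=u$ is that of
\[ -\frac{\xi_u\eta_u\,\tau/u}{(1-\tau/u)^2}+\frac1{1-\tau/u}\sum_{1\ne\zeta\in\Gamma}\big(\eta_u\xi_{\zeta u}-\xi_u\eta_{u/\zeta}\big)\Phi_p(s,\zeta). \]
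If $\mathcal U\cap\mathcal V=\emptyset$, then all these poles are simple, and the argument of Case 1 applies without change.

Otherwise there is a double pole whose coefficient does not depend on $s$. Then $R$ is constant, and linear independence gives
\[ \eta_u\xi_{\zeta u}=\xi_u\eta_{u/\zeta}\qquad\text{for all $u$ and all }\zeta\in\Gamma . \]
Rescale $\tau$, $X$ and $Y$ so that $\xi_1=\eta_1=1$. Taking $u=1$ gives $\eta_{1/\zeta}=\xi_\zeta$. The relation then becomes
\[ \xi_{1/u}\,\xi_{u^2x}=\xi_u\,\xi_x,\qquad u,x\in\Gamma . \]
Taking $x=1$ shows that $\mathcal U^{-1}=\mathcal U$. So $\xi$ transforms by a character $\zeta^j$ under the group $H$ generated by the squares of the elements of $\mathcal U$. This group has index $1$ or $2$ in the cyclic group generated by $\mathcal U$.

Let $N$ be the order of $H$. By \eqref{eq:res}, $e_m'=e_m$. This sequence vanishes unless $m\equiv j\bmod N$, and $e_{m+2N}=e_m$. We rescale $s$ by $p^j$ and remove the factors $\tau^{\pm j}$, as in Case 1. Then $X$ and $Y$ take the form in (II), with residues proportional to $\xi+(-1)^m\xi'$ at $s=r^m$. If $\xi\xi'=0$, we are in case (I). Otherwise the index is $2$, so $2N$ divides $K$. If now $\xi=\pm\xi'$, every second pole is absent, and we are in case (I) with $2N$ in place of $N$.
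\end{proof}

We next apply these results to the seeds, over the field $\C(z)$ and with the ladder $A_*$. This ladder has the same matrices $Z_0,Z_\infty$ as its iterates. The zeros of $\Pi_2$ and $\Pi_1$ are simple, and they form the spirals $r^\Z$ and $hr^\Z$ respectively, where
\begin{equation}\label{eq:h}
h=d/c\quad\text{(type I)},\qquad h=1\quad\text{(type II)}.
\end{equation}
By \eqref{eq:sigma} and Definition~\ref{def:seeds}, $D$ has no zero in common with $\Pi_1\Pi_2$. Hence $Q_{12}Q_{21}\neq0$, and the seeds are irreducible. For type I, Lemma~\ref{lem:kron} gives the form (I), with $u=r/d$ and $v=r/c$.

For type II, $R$ is constant and $u,v\in\{\pm r\}$. By the proof above, $X$ and $Y$ have the form displayed in (II), in the variable $z/r$. For any $X,Y$ of this form, $W$ is $r^2$-periodic, and $W(1/s)=W(s)$ because $X(1/s)\propto Y(s)$. The double poles of $W$ at $s=1$ and $s=r$ have coefficients in the ratio
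\begin{equation}\label{eq:ratio}
(\xi+\xi')^2:(\xi-\xi')^2 .
\end{equation}
So $W$ is $r$-periodic if and only if $\xi\xi'=0$.

If both poles are present, then $W$ is an even elliptic function of order four. Its zeros modulo $r^{2\Z}$ can be written as $(\gamma_1/r)^{\pm1}$ and $\gamma_2^{\pm1}$, with $\gamma_i\notin r^\Z$. It is $r$-periodic exactly when it is a multiple of $\vartheta(\gamma_2s;r)\vartheta(s/\gamma_2;r)/\vartheta(s;r)^2$, that is, when $\gamma_1\in\gamma_2^{\pm1}r^{2\Z}$. The conditions on $\gamma_1,\gamma_2$ in Definition~\ref{def:seeds} therefore correspond exactly to the condition $\xi\xi'(\xi^2-\xi'^2)\ne0$.

\begin{thm}\label{thm:irr}
After a rescaling of $s$, every irreducible operator with a ladder is equivalent to a Darboux transform of a seed.
\end{thm}
\begin{proof}
We normalize $\cQ$ as in Proposition~\ref{prop:FE}. We first choose a seed $B^\circ$ with $X^\circ\propto X$, $Y^\circ\propto Y$ and $W^\circ\propto W$.

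In case (I), $R$ has at most simple poles. By \eqref{eq:FE}, $W$ has double poles on $r^\Z$ and no others, and $W(rs)=(v/u)W(s)$. Hence
\[ W\propto\frac{\vartheta(s/x_1;r)\,\vartheta(s/x_2;r)}{\vartheta(s;r)^2},\qquad x_1x_2=v/u,\qquad x_1,x_2\notin r^\Z . \]
We take the seed of type I with $d=r/u$, $c=r/v$ and $\gamma_i=cx_i$.

In case (II), we take a seed of type II, in the variable $rz$, whose parameters $\gamma_1,\gamma_2$ are read off from the zeros of $W$. Then $W^\circ\propto W$. By \eqref{eq:ratio}, $W$ determines $\xi:\xi'$ up to interchange, and replacing $z$ by $-z$ in the seed effects this interchange.

In both cases, comparing double poles in \eqref{eq:FE} gives $W^\circ/W=X^\circ Y^\circ/(XY)$. So $\cQ^\circ$ and $\cQ$ agree up to constant diagonal factors. Returning to the connection matrices, we obtain
\[ Q=\phi(s)\,\Lambda_1(\tau)\,Q^\circ\,\Lambda_2(\tau)\diag(s^j,1), \]
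with $\Lambda_1,\Lambda_2$ diagonal and $\phi$ meromorphic on $\C^*$. Write $\phi=\phi_0\phi_\infty$, where $\phi_0$ is meromorphic at $0$ and $\phi_\infty$ is meromorphic at $\infty$. Then
\[ G=\phi_0\,Z_0^{-1}\Lambda_1Z_0^\circ=\phi_\infty^{-1}Z_\infty\diag(s^{-j},1)\Lambda_2^{-1}(Z_\infty^\circ)^{-1} \]
is rational in $s$ for all but countably many $\tau$.

Let $A^\circ$ be the ladder of the seed. Since $X\propto X^\circ$, the matrices $\Theta$ and $\Theta^\circ$ are proportional. So \eqref{eq:Z} gives
\begin{equation}\label{eq:AG}
A(s)G(s)=\rho(s)\,G(qs)A^\circ(s),\qquad \rho\in\C(s).
\end{equation}
The poles of $G$ in $s$ lie in a countable set independent of $\tau$. Hence, for uncountably many $\tau$, the matrix $G$ has the same denominator and bounded degree. With these fixed, \eqref{eq:AG} is a finite linear system over $F$ that has an invertible solution at infinitely many values of $\tau$. It therefore has a solution $G\in\GL_2(F(s))$.

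For this solution, $E=(B^\circ)^{-1}\bar G^{-1}BG$ satisfies $A^\circ E=E(qs)A^\circ$. By Lemma~\ref{lem:red}, $E$ is a scalar, and it lies in $F^*$ because $E(qs)=E(s)$.
\end{proof}

\subsection{Reducible operators}
For a quasi-rational function $\omega$, let $\Delta_m=\det(T^{i-j}\omega)_{i,j=1}^m$, with $\Delta_0=1$ and $\Delta_{-1}=0$. Jacobi's identity reads $\Delta_{m+1}\Delta_{m-1}=\Delta_m^2-\bar\Delta_m\underline\Delta_m$. Together with \eqref{eq:S}, it shows that $\cS^m$ takes the normal form $(\omega,0)$ to
\begin{equation}\label{eq:toeplitz}
\alpha=(-1)^m\frac{\Delta_{m+1}}{\Delta_m},\qquad \beta=(-1)^m\frac{\Delta_{m-1}}{\Delta_m},
\end{equation}
and that it is defined exactly when $\Delta_1\cdots\Delta_m\neq0$.

\begin{thm}\label{thm:red}
A non-diagonal reducible operator has a ladder if and only if it or its mirror image has the normal form \eqref{eq:toeplitz}, where $\omega\ne0$ is of one of the two kinds
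\begin{align}
\omega&=t^\gamma P(z)\,\frac{(dz;r)_\infty}{(cz;r)_\infty},\qquad z=\tau^N,\quad r=p^N,\quad N\mid K,\label{eq:omega1}\\
\omega&=t^\gamma\Big(P_1(\tau)+P_2(T)\,\frac{P_3(\tau)}{1-ct}\Big).\label{eq:omega2}
\end{align}
Here $\gamma\in\C$, $c,d\in\C^*$, and $P,P_1,P_2,P_3$ are polynomials with constant coefficients.
\end{thm}
\begin{proof}
Let $B$ be reducible with a ladder. By Lemma~\ref{lem:red} and the mirror symmetry, we may assume that $\ell_1^0=\ell^\infty_1$. This line is spanned by a polynomial vector $(x_1,sx_2)$ with $\deg x_2<\deg x_1$. If $\beta\neq0$, then $x_2\ne0$. By \eqref{eq:S}, $\cS^{-1}$ then takes the line to one spanned by a polynomial vector whose first component is proportional to $x_2$. So after finitely many steps we reach a normal form $(\omega,0)$ with $\omega\neq0$. By Lemma~\ref{lem:transfer}, it remains to decide when this operator has a ladder.

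For $\beta=0$, equation \eqref{eq:lax} gives $A_{21}=0$, $A_{11}=q^{-1}tH_1(s)$ and $A_{22}=H_2(qs)$. Here $H_1,H_2\in\C[s]$ have degree $n$ and nonzero constant terms. The remaining equation is $\omega\,(tH_1(s)-H_2(qs))=(qs-T)A_{12}$. It has a polynomial solution $A_{12}$ if and only if
\begin{equation}\label{eq:hyper}
H_2(T)\,\omega=t\,H_1(T)\,\omega .
\end{equation}

Suppose that \eqref{eq:hyper} holds. Then $\bar\omega/\omega$ is finite and nonzero at $\tau=0$ and at $\tau=\infty$, since otherwise a single term of the equation would dominate. So we may write $\omega=t^\gamma\phi$, where $\phi$ is an infinite product, meromorphic on $\C$, with $\phi(0)=1$.

Put $c=H_1(0)/H_2(0)$. Equation \eqref{eq:hyper} expresses $(1-ct)\phi$ in terms of $T\phi,\dots,T^n\phi$, with coefficients polynomial in $t$. So the poles of $\phi$ are simple and lie at the points $up^{-i}$, where $u^K=1/c$ and $i\ge0$. The residue at $up^{-i}$ has the form $\xi_ue_i$, with $e_0=1$ and $e_i$ independent of $u$.

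If there are finitely many poles, then $\phi$ is rational, and partial fractions give \eqref{eq:omega2}. Otherwise, let $\xi_u$ and $\xi_{\zeta u}$ be nonzero. For large $i$, the rational function $\bar\phi/\phi$ takes the value $e_{i-1}/e_i$ at both $up^{-i}$ and $\zeta up^{-i}$. It is therefore invariant under $\tau\mapsto\zeta\tau$, and so is $\phi$. Thus $\phi$ is a function of some $z=\tau^N$, with $N\mid K$, whose poles are simple and lie on a single spiral. As $\bar\phi/\phi$ has equally many zeros and poles, this gives \eqref{eq:omega1}.

Conversely, let $\omega=t^\gamma\sum_m\phi_m\tau^m$ be of either kind. For large $m$ we have $H_2'(p^m)\phi_{m+K}=H_1'(p^m)\phi_m$, where $H_1',H_2'$ are polynomials of equal degree with nonzero constant terms. For \eqref{eq:omega1} this follows from the $q$-binomial theorem, and for \eqref{eq:omega2} it is immediate. Multiplying both polynomials by a factor that vanishes at the finitely many remaining $p^m$ gives an equation \eqref{eq:hyper}.
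\end{proof}

\section{Classification of Darboux transforms of the seeds}\label{sec:trees}

By Proposition~\ref{prop:config}, it remains to determine the trees $\cT_a$ of a seed. For $a\in\C^*$, let $e(a)$ be the number of indices $i$ with $a\in\sigma_i\varrho^\Z$. This is the order of vanishing of $D$ at $a$.

\begin{prop}\label{prop:trees}
For a seed, the tree $\cT_a$ is a path $D_0,\dots,D_{e(a)}$, except in two cases. Both occur only for type \textup{I}, at points $a\in p^\Z\setminus r^\Z$.
\begin{enumerate}[\rm(a)]
\item If $c=d$, $a^2\in r^\Z$ and $e(a)=0$, then two further vertices are attached to $D_0$.
\item If $e(a)=2$, then a family of further vertices, parametrized by $\C^*$, is attached to $D_1$.
\end{enumerate}
The matrix $A_*$ maps $D_j\in\cT_a$ to $D_j\in\cT_{\varrho a}$. The base vertex of $\cT_a$ is $D_j$, where $j$ is the number of pairs $(i,m)$ with $s_{i,m}=a$ and $m\ge0$.
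\end{prop}

We call the vertices in (a) and (b) \emph{exceptional}.

\begin{proof}
Let $\mathcal M$ be the field of meromorphic functions of $\tau\in\C^*$, and let $\varepsilon=s-a$. We embed $\cT_a$ in the tree of lattices over $\mathcal M[[\varepsilon]]$. A vertex of the larger tree is defined over $F$ exactly when it is meromorphic at both $\tau=0$ and $\tau=\infty$. We call a vertex \emph{symmetric} if it is fixed by the Galois group of $F/\C(z)$. For $a=p^m$ we write $\tau_a=\tau^m$. This function is fixed by the Galois group exactly when $a\in r^\Z$.

We give the line through $\psi=Z_\infty(\psi_1,\psi_2)^{\mathsf T}$ the coordinate $\zeta=-\psi_2/(g_2\psi_1)$. The vertices are then the discs $\zeta_0+O(\varepsilon^j)$ in $\mathcal M((\varepsilon))$. The invariant vertices are the discs preserved by $\zeta\mapsto s\bar\zeta$. The lines $\ell^\infty_2,\ell_1^0,\ell_1^\infty,\ell^0_2$ have coordinates $\infty$, $Y$, $0$ and $\chi R/X=Y+W/X$. Let $\cA_0$ be the geodesic joining the first two lines, and $\cA_\infty$ the geodesic joining the last two.

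\emph{The condition at $\tau=0$.} By Lemmas~\ref{lem:diag} and \ref{lem:kron}, $\zeta-Y$ is a projective coordinate whose coefficients are meromorphic at $\tau=0$. Consider an invariant disc that is meromorphic at $0$ and does not contain $Y$. The leading coefficient $\phi$ of $\zeta-Y$ on this disc satisfies $\bar\phi=\phi/a$. So $a\in p^\Z$ and $\phi\propto\tau_a^{-1}$. The disc cannot prescribe the next coefficient, since the ratio $\phi'$ of that coefficient to $\phi$ would satisfy $\bar\phi'=\phi'-1/a$. So the invariant vertices that are meromorphic at $0$ are those of $\cA_0$ and, if $a\in p^\Z$, the neighbouring vertices
\begin{equation}\label{eq:hair0}
\zeta=Y+x\,\tau_a^{-1}\varepsilon^j+O(\varepsilon^{j+1}),\qquad x\in\C^* .
\end{equation}

\emph{The condition at $\tau=\infty$.} Let $X_*(z)$ be the residue of $X/R$ at the point $s=h$ of \eqref{eq:h}. We have $Q_{12}/Q_{11}=X/(g_2\chi R)$. By Lemma~\ref{lem:diag} and the remark after Lemma~\ref{lem:kron}, the coordinate $(\chi R/\zeta-X)/X_*$ is meromorphic at $\tau=\infty$. Its multiplier is $s/h$. As before, the invariant vertices that are meromorphic at $\infty$ are those of $\cA_\infty$ and, if $a/h\in p^\Z$, the neighbouring vertices
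\begin{equation}\label{eq:hairinf}
\chi R/\zeta=X+x'\tau_{a/h}X_*\varepsilon^j+O(\varepsilon^{j+1}),\qquad x'\in\C^* .
\end{equation}

\emph{The case $\Pi_1(a)\Pi_2(a)=0$.} Here $e(a)=0$. The cross-ratio $D/(\chi\Pi_1\Pi_2)$ of the four lines shows that the distance between $\cA_0$ and $\cA_\infty$ is the number of factors $\Pi_i$ vanishing at $a$. A vertex of $\cT_a$ is within distance one of both geodesics. If the distance is two, only the midpoint qualifies. If it is one, only the two ends of the connecting edge can qualify, and both are symmetric. A symmetric vertex \eqref{eq:hair0} requires $\Pi_2(a)=0$, and a symmetric vertex \eqref{eq:hairinf} requires $\Pi_1(a)=0$. So one of the two ends is excluded. In either case $\cT_a$ consists of the base vertex alone.

\emph{The case $\Pi_1(a)\Pi_2(a)\ne0$.} Now $X$, $Y$ and $R$ are units at $a$, and $W$ vanishes to order $e(a)$. So $\cA_0\cap\cA_\infty$ is the path of discs $D_j=Y+O(\varepsilon^j)$, $0\le j\le e(a)$, and this path lies in $\cT_a$. The vertices \eqref{eq:hair0} and \eqref{eq:hairinf} are not symmetric, so they lie on neither geodesic. Any further vertex of $\cT_a$ must therefore be of both forms, and adjacent to some $D_j$. Multiplying the two expansions and using \eqref{eq:FE}, we see that they define the same vertex exactly when
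\begin{equation}\label{eq:match}
x\,\tau_a^{-1}X(a,z)+x'\tau_{a/h}X_*Y(a,z)+\delta_{j0}\,xx'\tau_{1/h}X_*=W_j ,
\end{equation}
where $W_j\in\C$ is the coefficient of $\varepsilon^j$ in $W$.

The Galois group acts on the first two terms by nontrivial characters, and on the third by their product. The third character differs from the other two. So \eqref{eq:match} holds exactly when the first two terms cancel and the third equals $W_j$. Cancellation requires $a^2/h=r^i$ for some $i\in\Z$, together with
\begin{equation}\label{eq:cancel}
X(a,z)\propto z^iX_*Y(a,z).
\end{equation}

For type II we have $h=1$, and $X_*$ is constant. The integer $i$ is odd, because $a\in p^\Z\setminus r^\Z$. But $X/Y$ takes the same finite nonzero value at $z=r$ and at $z=-r$, since $\xi\xi'\ne0$. So \eqref{eq:cancel} fails.

For type I, if $a^2/h=r^i$, the two sides of \eqref{eq:cancel} have the same multiplier, and their only poles are simple poles on $d^{-1}r^\Z$. So \eqref{eq:cancel} holds, and cancellation fixes $x'/x$.

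If $j=0$, the third term is a constant only if $h=1$. It is nonzero, so $e(a)=0$. Then $xx'$ is fixed too, and we obtain the two vertices in (a). If $j>0$, we need $W_j=0$, that is, $j=1$ and $e(a)=2$. In that case $a^2/h\in r^\Z$ holds automatically by \eqref{eq:sigma}, and $x$ is arbitrary. This gives (b).

\emph{The base vertex.} By \eqref{eq:Z}, $A_*$ multiplies $\zeta$ by a unit and preserves the four lines. So it preserves the labels $D_j$. The base vertex is symmetric, so it lies on the path. Far out on a spiral, $Z_\infty(a)$ is invertible, and the base vertex is $D_0$. Close to $0$, $Z_0(a)$ is invertible, and the base vertex is at distance $\operatorname{ord}_aD=e(a)$ from $D_0$. In passing from $a$ to $\varrho a$, its label changes by at most $\operatorname{ord}_a\det A_*$. These orders add up to $e(a)$ along the spiral, so the label increases by exactly this amount at each step.
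\end{proof}

Take one Maya diagram $M_i$ for each $\sigma_i$. Whenever two of the $\sigma_i$ lie on the same $\varrho$-spiral, we require one of the corresponding sets $\{s_{i,m}:m\in M_i\}$ to contain the other. Such a tuple defines the configuration
\begin{equation}\label{eq:maya}
v_a=D_j,\qquad j=\#\{(i,m):s_{i,m}=a,\ m\notin M_i\}.
\end{equation}
By Proposition~\ref{prop:trees}, every configuration without exceptional vertices arises from exactly one such tuple.

\section{Classification of algebraic solutions}\label{sec:class}

\begin{thm}\label{thm:main}
An operator over $F$ has a ladder if and only if, up to equivalence and a rescaling of $s$, it belongs to one of the following classes.
\begin{enumerate}[\rm(1)]
\item Diagonal operators, and the operators \eqref{eq:toeplitz} and their mirror images, with $\omega$ given by \eqref{eq:omega1} or \eqref{eq:omega2}.
\item The operators $T^j\cS^lB_\bv$, where $j,l\in\Z$ and $B$ is a seed of type \textup{I}. Here $\bv$ is the configuration \eqref{eq:maya} of two Maya diagrams, in which finitely many vertices may be replaced by exceptional ones.
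\item The operators $T^j\cS^lB_\bv$, where $j,l\in\Z$, $B$ is a seed of type \textup{II}, and $\bv$ is the configuration \eqref{eq:maya} of four Maya diagrams.
\end{enumerate}
The operators in \textup{(1)} are reducible. Those in \textup{(2)} and \textup{(3)} are irreducible, and their ladders are the multiples of a minimal ladder by polynomials in $\C[s]$ with nonzero constant term.

Suppose that no exceptional vertex occurs, and let $k$ be the shift of the seed. Then the operator is defined over $\C(z)$. The determinant of its minimal ladder vanishes exactly at the points $s_{i,m}$ with $m\in M_i\ominus(M_i-k)$, so the degree $n$ of this ladder is given by
\begin{equation}\label{eq:degree}
2n=\sum_i|M_i\ominus(M_i-k)| .
\end{equation}
\end{thm}
\begin{proof}
Diagonal operators have diagonal ladders, and the other reducible operators are covered by Theorem~\ref{thm:red}. An irreducible operator with a ladder lies in (2) or (3), by Theorem~\ref{thm:irr} and Propositions~\ref{prop:config} and \ref{prop:trees}. Conversely, these operators have ladders by Lemma~\ref{lem:transfer}. Two ladders differ by a scalar in $\C(s)$ by Lemma~\ref{lem:red}. The vertices $D_j$ are symmetric, which gives the field of definition.

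The minimal ladder is nonzero at every $a\in\C^*$. So the order of its determinant at $a$ is the distance between $v_{qa}$ and the image of $v_a$ under the ladder of the seed. By \eqref{eq:maya} and the nesting condition, this distance is the number of pairs $(i,m)$ with $s_{i,m}=a$ for which exactly one of $m$ and $m+k$ lies in $M_i$.
\end{proof}

When the spirals $\sigma_i\varrho^\Z$ are distinct and no exceptional vertex occurs, $B_\bv$ is given by the Casoratians \eqref{eq:Crum}. There is one function for each pair $(i,m)$ with $m\in M_i\ominus\Z_{<0}$. For type I these are the little $q$-Jacobi functions \eqref{eq:jacobi}. For \emph{rational} solutions we have $F=\C(t)$, so $r=p=q$. Then class (3) and the exceptional vertices do not occur, and $k=1$.

To recover the chains themselves, let $\bv'$ denote the pullback of $\bv$ by the ladder of the seed. For Maya diagrams this is the translation $M_i\mapsto M_i-k$.

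\begin{cor}\label{cor:cycles}
The operators $B_0,\dots,B_n$ of an algebraic solution of \eqref{eq:chain}--\eqref{eq:closure} all appear in Theorem~\ref{thm:main}. The solutions with irreducible operators are exactly those obtained as follows. Choose $B_0$ in class \textup{(2)} or \textup{(3)}. Then choose a walk from $\bv$ to $\bv'$ along $2n$ edges of the trees $\cT_a$, in which no even-numbered step reverses the preceding one.
\end{cor}
\begin{proof}
We use Proposition~\ref{prop:chainlax}. Each $B_i$ has a ladder, obtained by cyclically permuting the linear factors. A non-scalar linear Darboux transformation with invertible coefficients moves the configuration along two edges that do not cancel. Conversely, two such edges are realized by a polynomial $G$ whose determinant has two zeros in $\C^*$. Composing with $T$, $\cS$ and a power of $s$, we can give $G$ the type $(0,0;1,1)$ in a unique way. It is then linear with invertible coefficients. The product of the $n$ transformations has the same configuration as a ladder and, up to a scalar factor, the same type. So $B_n(s)$ is equivalent to $B_0(qs)$.
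\end{proof}

For distinct spirals and without exceptional vertices, each step flips one box of one diagram. The walks are then the Maya cycles of \cite{GGM}, running on two or four diagrams at once.

\subsection{Examples}

\begin{example}
For $n=3$, equation \eqref{eq:degree} allows the following numbers of flips, up to permutation. For type I they are $(5,1)$ or $(3,3)$ with $k=1$, $(4,2)$ with $k=2$, and $(3,3)$ with $k=3$. For type II they are $(3,1,1,1)$ with $k=1$. In general, an irreducible operator with a ladder of degree $n$ and no exceptional vertex is defined over $\C(t^{1/m})$ for some $m\le n$.
\end{example}

For $n=2$, Proposition~\ref{prop:JS} and Corollary~\ref{cor:cycles} apply to all algebraic solutions of \eqref{eq:qP6}. Away from the resonant parameters the result is particularly simple.

\begin{cor}\label{cor:qP6}
Let $\lambda_1,\dots,\lambda_4$ be as in Proposition~\ref{prop:JS}. Suppose that
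\[ \frac{\lambda_i}{\lambda_j}\notin q^\Z\quad\text{and}\quad\frac{\lambda_i\lambda_jb_2}{\lambda_3\lambda_4b_1}\notin q^\Z\qquad\text{for all } i\ne j . \]
Then every algebraic solution of \eqref{eq:qP6} is rational in $t^{1/2}$. Let $r$ be the multiplier of $t^{1/2}$ under $T$. For some ordering $(\lambda,\lambda',\lambda'',\lambda''')$ of the $\lambda_i$, one of the following holds.
\begin{enumerate}[\rm(i)]
\item Both $\lambda/\lambda'$ and $\lambda''/\lambda'''$ lie in $rq^\Z$. The solution comes from a seed of type \textup{I} and the Maya diagrams of two $2$-core partitions.
\item Both $\lambda\lambda'/(\lambda''\lambda''')$ and $b_2b_3/(b_1b_4)$ lie in $q^\Z$. The solution comes from a seed of type \textup{II} and four translates of $\Z_{<0}$.
\end{enumerate}
\end{cor}
\begin{proof}
The ladder constructed in Proposition~\ref{prop:chainlax} has
\[ \theta_2/\kappa_2=q\lambda_3\lambda_4b_1/b_2,\qquad c_0/c_\infty=b_2b_3/(qb_1b_4). \]
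On an invariant line, $A$ would act through a quadratic factor of $\det A$ whose zeros have product in $(\theta_i/\kappa_i)q^\Z$, for $i=1$ or $2$. Since $\theta_1\theta_2/(\kappa_1\kappa_2)=\prod_j\lambda_j$, the second hypothesis excludes this.

By the first hypothesis, no $q$-spiral carries two zeros of $\det A$. This excludes scalar factors, exceptional vertices and coinciding spirals, and it forces $|M_i\ominus(M_i-k)|=k$. So \eqref{eq:degree} gives $k=2$ for type I and $k=1$ for type II. The relations between the $\lambda_i$ follow from \eqref{eq:sigma}. For type II we also have $c_0/c_\infty\in q^\Z$, because this holds for the seed and is preserved by Darboux transformations. All the vertices involved are symmetric, so the solution is rational in $z\propto t^{1/2}$.
\end{proof}

\section{Summary and Outlook}\label{sec:outlook}

We have classified the algebraic solutions of $\qP$ and of its higher order analogues \eqref{eq:lax}. Rationality in $t^{1/K}$ forces the diagonal entries of the connection matrix to factorize. The resulting functional equation has two families of irreducible solutions, both realized by explicit seeds. The same connection matrices then determine all Darboux transforms of these seeds.

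Three problems remain open here. First, our proof is analytic, and it says nothing about $|q|=1$. Second, we have treated one direction of isomonodromic deformation. For $n>2$ there are others, such as Sakai's $q$-Garnier direction \cite{Sa05,NY}. Third, the differential higher order analogues of $\mathrm{P_{VI}}$ have algebraic solutions that are ramified at $t=1$, as one sees already for $n=2$ in \cite{LT}. These have no counterpart among the solutions found here, and their classification for all $n$ will need other ideas.

\end{document}
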